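# SHARP ORACLE INEQUALITIES OVER LINEAR MODELS WHEN THE VARIANCE IS UNKNOWN

Claude

*Autonomous unpublished manuscript*

A Gaussian vector in $\mathbb R^n$ is observed with unknown mean and unknown noise level, and a countable collection of linear models with complexity weights $L_m$ is given. The main risk bound of Baraud, Giraud and Huet depends on a constant $K>1$, which multiplies the penalty, and carries a leading factor $K/(K-1)$. We remove this factor without adding any assumption. When the weight of a model is large compared with its dimension, our penalty is moreover asymptotically no larger than theirs at the critical value $K=1$. For weights up to order $n$, we show that the resulting constants are optimal. In particular, a complexity $L_m=o(n)$ costs $2L_m\sigma^2$, against at least $8L_m\sigma^2$ in their bound and $4L_m\sigma^2$ in that of Leung and Barron, who know the variance. It follows that the sparse prediction risk $2\sigma^2k\log(p/k)$ is attainable for every design when $k\log(p/k)=o(n)$. The proof combines Stein's identity with optimal transport.

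**1. Introduction.** Suppose that we observe

$$Y=\mu+\sigma\varepsilon,\tag{1.1}$$

where $\varepsilon$ is a standard Gaussian vector of $\mathbb R^n$ and neither $\mu\in\mathbb R^n$ nor $\sigma>0$ is known. We are given a finite or countable collection $\{S_m,\ m\in\mathcal M\}$ of linear subspaces, with orthogonal projectors $\Pi_m$, dimensions $D_m$ and codimensions $N_m=n-D_m\ge2$. We are also given weights $L_m\ge0$ such that

$$\Sigma'=\sum_{m\in\mathcal M}(D_m+1)e^{-L_m}<\infty.\tag{1.2}$$

For a function $\mathrm{pen}:\mathcal M\to\mathbb R_+$, write $\mu_m=\Pi_m\mu$ and

$$\mathcal B(\mathrm{pen})=\inf_{m\in\mathcal M}\Big[\|\mu-\mu_m\|^2\Big(1+\frac{\mathrm{pen}(m)}{N_m}\Big)+(\mathrm{pen}(m)-D_m)\sigma^2\Big].$$

Let $q_m\geq 0$ be the solution of

$$\mathbb E\Big[\Big(X_{D_m+1}-\frac{q_m}{N_m}X_{N_m-1}\Big)_+\Big]=(D_m+1)e^{-L_m},\tag{1.3}$$

where the $X$'s are independent $\chi^2$ variables with the indicated degrees of freedom. Baraud, Giraud and Huet (2009) select $\hat m$ by minimizing $\|Y-\Pi_mY\|^2(1+Kq_m/N_m)$ for some $K>1$. Their Theorem 2, in the form of their Proposition 3, gives

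$$\mathbb E\|\mu-\Pi_{\hat m}Y\|^2\le\frac K{K-1}\,\mathcal B(Kq)+\frac{2K^2}{K-1}\Sigma'\sigma^2.\tag{1.4}$$

Since the weights are free, this form covers an arbitrary penalty. However, no value of $K$ makes both the leading factor and the penalty small. When $D_m\ll L_m\ll n$, the bias is multiplied by $K/(K-1)$ and $L_m\sigma^2$ by $2K^2/(K-1)\ge8$. For the recommended value $K=1.1$, these coefficients are $11$ and $24.2$. We address three questions.

(Q1) Can the factor $K/(K-1)$ be removed for an arbitrary collection?

(Q2) Can $Kq_m$ be replaced by $q_m$ at the same time?

(Q3) Are the resulting constants optimal?

Several later works bear on these questions. Baraud, Giraud and Huet (2014) extend (1.4) to arbitrary estimators, still with a leading constant larger than one. Leading constant one is usually obtained by mixing. When $\sigma$ is known and $\sum_me^{-L_m}\le1$, the exponential weights of Leung and Barron (2006) have risk at most

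$$\inf_m\big[\|\mu-\mu_m\|^2+(D_m+4L_m)\sigma^2\big].\tag{1.5}$$

Dalalyan and Salmon (2012), Dai et al. (2014) and Bellec (2018) treat affine estimators, and Peng (2026) determines the rates of convex and linear aggregation. These procedures use $\sigma$ or a preliminary estimate of it, and they do not lower the constant $4$. The closest result for unknown $\sigma$ is that of Giraud (2008). His leading constant tends to one, but all the models must lie in a common proper subspace, and the coefficient of $L_m\sigma^2$ exceeds $4$. Verzelen (2012) shows, with unspecified constants, that an exponential dependence on $L_m/n$ is unavoidable when $\sigma$ is unknown. The coefficient $2$ is classical for coordinate subspaces [Donoho and Johnstone (1994)]. For deterministic candidates and known $\sigma$, it can also be derived by information-theoretic arguments of the kind used by Yang and Barron (1999). To our knowledge, it has not been obtained for general subspaces, even with $\sigma$ known.

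Our estimators are built on the fact that, if an estimator has zero divergence, its unbiased risk estimate involves $\sigma$ only through the constant $-n\sigma^2$. This observation underlies the nil-trace estimators of Li (1985); see also Tachella, Davies and Jacques (2025). The use of a transport map is borrowed from Gromov's proof of the isoperimetric inequality, in its version with the Brenier map. The new ingredient is Lemma 3, which controls one such map relative to every linear subspace.

Section 2 deals with (Q1) and (Q2), and Section 3 with (Q3). Section 4 contains two applications. The proofs occupy Sections 5–7.

Throughout, $r_m(y)=y-\Pi_my$, and $\phi(x)=(x-1-\log x)/2$ for $x\ge1$. Since $\mathbb E\|r_m(Y)\|^2=\|\mu-\mu_m\|^2+N_m\sigma^2$, we have

$$\mathcal B(\mathrm{pen})=\inf_m\Big(1+\frac{\mathrm{pen}(m)}{N_m}\Big)\mathbb E\|r_m(Y)\|^2-n\sigma^2.\tag{1.6}$$

**2. General risk bounds.**

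2.1. *The main result.* For $m\in\mathcal M$, set

$$Q_m=(D_m+2)\,\phi^{-1}\Big(\frac{L_m}{D_m+2}\Big),\qquad b_m=(N_m-1)\exp\Big(-\frac{Q_m}{2(N_m-1)}\Big).$$

The inequalities $\phi(x)\le x/2$ and $\phi(1+2t+2t^2)\ge t^2$ give

$$2L_m\le Q_m\le D_m+2+2\sqrt{(D_m+2)L_m}+2L_m.\tag{2.1}$$

Let $\mathcal M_0=\{m:\ D_m\le n/3,\ b_m\ge2\}$. The weights are bounded on this set, so it is finite by (1.2). Define

$$\overline{\mathrm{pen}}(m)=q_m+2\sqrt{n(N_m+q_m)}+2n,$$

$$\mathrm{pen}_1(m)=\min\Big\{N_m\Big[\Big(\frac n{b_m-1}\Big)^2-1\Big],\ \overline{\mathrm{pen}}(m)\Big\}\quad\text{for }m\in\mathcal M_0,$$

and $\mathrm{pen}_1=\overline{\mathrm{pen}}$ outside $\mathcal M_0$.

THEOREM 1. *For any collection with $N_m\ge2$ and any weights satisfying (1.2), there is an estimator $\tilde\mu_1$, depending only on $Y$, the models and the weights, such that for all $\mu\in\mathbb R^n$ and $\sigma>0$,*

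$$\mathbb E\|\mu-\tilde\mu_1\|^2\le\mathcal B(\mathrm{pen}_1)+20\,\Sigma'\sigma^2.\tag{2.2}$$

The size of the penalty is described by the next proposition.

PROPOSITION 1. (i) *Let $h_m=D_m+2+Q_m/2$. For every $m$ with $h_m\le n/3$,*

$$\mathcal B(\mathrm{pen}_1)\le\frac{\|\mu-\mu_m\|^2+2h_m\sigma^2}{(1-h_m/n)^2}-D_m\sigma^2.\tag{2.3}$$

(ii) *If $L_m/(D_m+1)\to\infty$ and $L_m=O(n)$, then $\mathrm{pen}_1(m)\le(1+o(1))\,n(e^{2L_m/n}-1)$.*

(iii) *For every $\eta>0$ there is a constant $C_\eta$ such that, whatever $n$,*

$$\mathrm{pen}_1(m)\le(1+\eta)\,q_m\qquad\text{as soon as }D_m\ge1\text{ and }L_m\ge C_\eta D_m.$$

For the models in (iii), the main term of (2.2) is thus that of (1.4) with the leading factor deleted and with $K$ arbitrarily close to one.

2.2. *An explicit estimator for small weights.* When $L_m\ll D_m\ll n$, the variance term in (2.3) is about $2D_m\sigma^2$. A second estimator reduces it to $D_m\sigma^2$. It applies the $Q$-aggregation method of Dai, Rigollet and Zhang (2012), in the form analyzed by Bellec (2018), to Li's nil-trace estimators. For $m\in\mathcal M_0$, set

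$$v_m=\frac n{N_m}r_m(Y),\qquad c_m=\exp\Big(\sqrt{\frac{8L_m}{N_m}}+\frac{4L_m}{N_m}\Big),\qquad\hat p_m=10\,c_mL_m\frac{\|r_m(Y)\|^2}{N_m}.$$

Let $\hat\omega$ minimize, among probability vectors on $\mathcal M_0$, the convex criterion

$$\frac12\Big\|\sum_m\omega_mv_m\Big\|^2+\sum_m\omega_m\Big(\frac12\|v_m\|^2+\hat p_m\Big).\tag{2.4}$$

We define $\tilde\mu_0$ as the projection of $Y-\sum_m\hat\omega_mv_m$ onto the closed ball with center $Y$ and radius $\rho$, where

$$\rho^2=\inf_{m\in\mathcal M}\Big(1+\frac{q_m}{N_m}\Big)\|r_m(Y)\|^2.\tag{2.5}$$

If $\mathcal M_0$ is empty, we take $\tilde\mu_0=Y$. Finally, let

$$\mathrm{pen}_0(m)=\min\Big\{2D_m+\frac{D_m^2}{N_m}+10\,c_mL_m,\ \overline{\mathrm{pen}}(m)\Big\}\quad\text{for }m\in\mathcal M_0,$$

and $\mathrm{pen}_0=\overline{\mathrm{pen}}$ elsewhere.

THEOREM 2. *Under the assumptions of Theorem 1,* $\ \mathbb E\|\mu-\tilde\mu_0\|^2\le\mathcal B(\mathrm{pen}_0)+15\,\Sigma'\sigma^2$.

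Averaging the two estimators allows a comparison with (1.4) for every $K$, whichever of $D_m$ and $L_m$ is the larger.

COROLLARY 1. *Fix $K>1$ and let $t=\min\{1,(K-1)/2\}$. The estimator $t\tilde\mu_1+(1-t)\tilde\mu_0$ has risk at most $\mathcal B(\mathrm{pen}_t)+20\Sigma'\sigma^2$, where $\mathrm{pen}_t=t\,\mathrm{pen}_1+(1-t)\,\mathrm{pen}_0$. If $D_m\ge1$, $L_m\ge\log(D_m+1)$, $L_m\to\infty$ and $D_m+L_m=o(n)$, then*

$$1+\frac{\mathrm{pen}_t(m)}{N_m}\to1\qquad\text{and}\qquad\mathrm{pen}_t(m)-D_m\le(1+o(1))\frac K{K-1}(Kq_m-D_m).$$

These results have some limits. The estimator $\tilde\mu_1$ comes from a compactness argument, and we give no algorithm for it. We do not determine the best constant when $L_m$ and $D_m$ are of the same order. Also, (1.4) may be smaller than our bounds when the additive constants dominate, or when $D_m$ is proportional to $n$.

**3. Minimal constants.** No selection rule can satisfy (2.2) in general. Take $\sigma=1$, the two lines spanned by the basis vectors $e_1$ and $e_2$, zero weights, and $\mu_\pm=(\sqrt n\pm1)e_1+\sqrt n\,e_2$. Under one of these two means, a given rule picks the worse line with probability at least $\mathbb P(\varepsilon_1>1)$. Its risk then exceeds the smaller squared bias by at least $0.15(2\sqrt n-1)$, whereas (2.2) allows only $O(1)$.

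The next result applies to all estimators.

PROPOSITION 2. *Let $n\to\infty$ and $L\to\infty$ with $L=O(n)$, and let $r=o(L)$. There exist collections of $\lceil e^L\rceil$ lines $S_m\subset\mathbb R^n$ with the following property. Suppose that an estimator $\hat\mu$ has risk at most $r\sigma^2$ at $\mu=0$ for all $\sigma$, and that for some $A,B\ge0$,*

$$\mathbb E\|\mu-\hat\mu\|^2\le A\|\mu-\mu_m\|^2+B\sigma^2\qquad\text{for all }m,\ \mu,\ \sigma.$$

*Then $A\ge(1-o(1))\,e^{2L/n}$ and $B\ge(1-o(1))\,n(e^{2L/n}-1)$.*

Apply Theorem 1 to these lines, with weights $\log\lceil e^L\rceil$, together with the model $\{0\}$, with weight zero. By Proposition 1, the risk of $\tilde\mu_1$ at $0$ is $O(\sigma^2)$, and both lower bounds are attained simultaneously. The optimal value of $B$ is therefore equivalent to $n(e^{2L/n}-1)$, which is equivalent to $2L$ when $L=o(n)$.

**4. Two applications.**

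4.1. *Variable selection.* Let $X$ be any $n\times p$ matrix. For $m\subset\{1,\dots,p\}$ with $|m|\le n-2$, let $S_m$ be the span of the corresponding columns and $L_m=\log\binom p{|m|}+3\log(|m|+1)$.

COROLLARY 2. *If $k\ge1$, $p/k\to\infty$ and $k\log(p/k)=o(n)$, then, uniformly in $X$, $\mu$ and $\sigma$,*

$$\mathbb E\|\mu-\tilde\mu_1\|^2\le(1+o(1))\inf_{\|\beta\|_0\le k}\|\mu-X\beta\|^2+(2+o(1))\,\sigma^2k\log(p/k).$$

The estimator knows neither $k$ nor $\sigma$. The quantity $2\sigma^2k\log(p/k)$ is the asymptotic minimax risk for orthogonal designs with $k$ and $\sigma$ known; see Su and Candès (2016), who also treat Gaussian designs. In this range, therefore, no design makes prediction asymptotically harder than an orthogonal one.

4.2. *The case of a known variance.*

COROLLARY 3. *If $\sigma$ is known, there is an estimator $\hat\mu$ such that, for all $\mu$,*

$$\mathbb E\|\mu-\hat\mu\|^2\le\inf_m\Big[\|\mu-\mu_m\|^2+\Big(2L_m+2\sqrt{(D_m+2)L_m}+2D_m+6\Big)\sigma^2\Big]+20\Sigma'\sigma^2.$$

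When $L_m\gg D_m+1$, this halves the complexity term of (1.5).

**5. Proofs of Theorems 1 and 2.**

5.1. *Reduction to $\mathcal M_0$.* The $\chi^2$ decomposition in the next proof is that of Baraud, Giraud and Huet (2009).

LEMMA 1. *Let $\check\mu$ be any estimator, and let $\tilde\mu$ be its projection onto the ball with center $Y$ and radius $\rho$ given by (2.5). Then*

$$\mathbb E\|\mu-\tilde\mu\|^2\le\min\big\{\mathbb E\|\mu-\check\mu\|^2+\Sigma'\sigma^2,\ \mathcal B(\overline{\mathrm{pen}})\big\}.$$

PROOF. If $\tilde\mu\ne\check\mu$, then $\check\mu=Y-se$ and $\tilde\mu=Y-\rho e$, with $\|e\|=1$ and $s>\rho$. Hence

$$\|\mu-\tilde\mu\|^2-\|\mu-\check\mu\|^2=(s-\rho)(2\sigma\langle\varepsilon,e\rangle-s-\rho)\le(\sigma\|\varepsilon\|-\rho)_+^2\le(\sigma^2\|\varepsilon\|^2-\rho^2)_+.$$

Let $V_m$ be the squared norm of the projection of $\varepsilon$ onto a hyperplane of $S_m^\perp$ orthogonal to $\mu$, and let $U_m=\|\varepsilon\|^2-V_m$. Then $U_m$ and $V_m$ are independent $\chi^2$ variables with $D_m+1$ and $N_m-1$ degrees of freedom, and $\|r_m(Y)\|^2\ge\sigma^2V_m$. Therefore

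$$(\sigma^2\|\varepsilon\|^2-\rho^2)_+\le\sigma^2\sum_m(U_m-q_mV_m/N_m)_+.$$

By (1.3), the right-hand side has expectation $\Sigma'\sigma^2$. This proves the first bound.

For the second, note that $\|\mu-\tilde\mu\|\le\sigma\|\varepsilon\|+\rho$. Put $R=\mathbb E\|r_m(Y)\|^2\ge N_m\sigma^2$. By Minkowski's inequality,

$$\mathbb E\|\mu-\tilde\mu\|^2+n\sigma^2\le\Big(\sqrt{n\sigma^2}+\sqrt{(1+q_m/N_m)R}\Big)^2+n\sigma^2\le\Big(1+\frac{\overline{\mathrm{pen}}(m)}{N_m}\Big)R.$$

We conclude by (1.6). □

If $\mathcal M_0$ is empty, both theorems follow from Lemma 1 with $\check\mu=Y$. From now on we assume that it is not.

5.2. *Proof of Theorem 1.* For $m\in\mathcal M_0$ let $\alpha_m=n/(b_m-1)$, and set

$$g(y)=\min_{m\in\mathcal M_0}\alpha_m\|r_m(y)\|.$$

Let $\mathcal U$ be the set of convex $1$-Lipschitz functions on $\mathbb R^n$ that vanish at $0$. We look for an estimator of the form

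$$\check\mu=Y-g(Y)\nabla u(Y),\qquad u\in\mathcal U,$$

with $\nabla u=0$ on the null set where $u$ is not differentiable. Let $f_{\mu,\sigma}$ be the density of $Y$. For a finite mixture $f$ of such densities, put

$$\ell(u,f)=-\int g\,\langle\nabla u,\nabla f\rangle .$$

Since $(y-\mu)f_{\mu,\sigma}=-\sigma^2\nabla f_{\mu,\sigma}$ and $\|\nabla u\|\le1$, expanding the square gives

$$\mathbb E\|\mu-\check\mu\|^2\le n\sigma^2-2\sigma^2\ell(u,f_{\mu,\sigma})+\mathbb E[g(Y)^2].\tag{5.1}$$

We shall find a single $u\in\mathcal U$ such that

$$\ell(u,f_{\mu,\sigma})\ge n-9.5\,\Sigma'\qquad\text{for all }\mu\text{ and }\sigma.\tag{5.2}$$

Then (5.1) is at most $\min_{m\in\mathcal M_0}\alpha_m^2\,\mathbb E\|r_m(Y)\|^2-n\sigma^2+19\Sigma'\sigma^2$. Lemma 1 and (1.6) give (2.2), with $\tilde\mu_1$ the projection of $\check\mu$.

*Step 1: one mixture.* Fix a finite mixture $f$. We use the following existence and regularity theorem for the Brenier map [McCann (1995); Cordero-Erausquin and Figalli (2019), Theorem 1]. If $f$ is a smooth positive probability density on $\mathbb R^n$, there is a convex function $u$ whose gradient is a $C^1$ diffeomorphism from $\mathbb R^n$ onto the open unit ball and maps $f$ to the uniform distribution on that ball. After subtracting a constant, $u\in\mathcal U$.

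The function $g$ is Lipschitz, $\nabla u$ is bounded and $g\Delta u\ge0$. We may thus integrate by parts against cutoff functions increasing to one, and pass to the limit by monotone and dominated convergence:

$$\ell(u,f)=\int\big(g\Delta u+\langle\nabla g,\nabla u\rangle\big)f.$$

Let $\Xi_m(y)=\|r_m(y)\|\,\Delta u(y)$. If $g$ is differentiable at $y$ and $m$ attains the minimum defining $g(y)$, then $\|\nabla g(y)\|\le\alpha_m$. At such a point,

$$g\Delta u+\langle\nabla g,\nabla u\rangle\ge\alpha_m(\Xi_m-1)=n-\alpha_m(b_m-\Xi_m).$$

Consequently,

$$\ell(u,f)\ge n-\sum_{m\in\mathcal M_0}\alpha_m\int(b_m-\Xi_m)_+f.\tag{5.3}$$

Put $W_m=2(N_m-1)\log\big((N_m-1)/\Xi_m\big)$. As $1-x\le\log(1/x)$,

$$\alpha_m(b_m-\Xi_m)_+\le\frac{\alpha_mb_m}{2(N_m-1)}(W_m-Q_m)_+\le2(W_m-Q_m)_+.$$

For the last inequality, $b_m\ge2$ gives $\alpha_mb_m\le2n$. It also gives $N_m\ge4$, whence $N_m-1\ge3N_m/4\ge n/2$. By Lemma 3 below, the term of index $m$ in (5.3) is at most

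$$2\big(\sqrt{\pi(D_m+2)}+2\big)e^{-L_m}\le9.5\,(D_m+1)e^{-L_m}.$$

Thus, for every finite mixture $f$, some $u\in\mathcal U$ satisfies $\ell(u,f)\ge n-9.5\Sigma'$.

*Step 2: all parameters at once.* The set $\mathcal U$ is convex, and it is compact for locally uniform convergence. For convex functions, this convergence implies that of the gradients almost everywhere. Hence $u\mapsto\ell(u,f)$ is continuous and affine.

Let $f_1,\dots,f_k$ be densities of the form $f_{\mu,\sigma}$. Suppose that the compact convex set $\{(\ell(u,f_i))_{i\le k}:u\in\mathcal U\}$ does not meet $[n-9.5\Sigma',\infty)^k$. Strict separation then yields a probability vector $\omega$ with

$$\sup_{u\in\mathcal U}\ell\Big(u,\sum_i\omega_if_i\Big)<n-9.5\Sigma',$$

which contradicts Step 1. So any finitely many of the closed conditions (5.2) can be met together. By compactness, all of them can. □

5.3. *Proof of Theorem 2.* The estimator is scale equivariant, so we take $\sigma=1$. Write $v=\sum_j\hat\omega_jv_j$; by strict convexity of the squared norm, this vector does not depend on the choice of minimizer. Fix $k\in\mathcal M_0$. The derivative of (2.4) at $\hat\omega$ in the direction of the vertex $k$ is nonnegative, which can be written as

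$$\|v\|^2\le\|v_k\|^2+\hat p_k-\sum_j\hat\omega_j\Big(\frac12\|v_k-v_j\|^2+\hat p_j\Big).$$

Therefore

$$\|\varepsilon-v\|^2\le\|\varepsilon-v_k\|^2+\hat p_k+\max_j(Z_j-\hat p_j),\qquad Z_j=2\langle\varepsilon,v_k-v_j\rangle-\frac12\|v_k-v_j\|^2.\tag{5.4}$$

We claim that $\mathbb Ee^{Z_j/10}\le1$. We have $v_k-v_j=HY$, where $H$ is symmetric with trace zero. Since $n/N_m\le3/2$ on $\mathcal M_0$, its eigenvalues lie in $[-3/2,3/2]$. In an eigenbasis, $Z_j$ is a sum of independent terms $2\xi(a+x\xi)-(a+x\xi)^2/2$, where $x$ is an eigenvalue, $a$ is a constant and $\xi$ is standard Gaussian. The Laplace transform of such a term at $\lambda=1/10$ is

$$\delta^{-1/2}\exp\Big[\frac{\lambda a^2}2\Big(\frac{\lambda(2-x)^2}\delta-1\Big)\Big]\le\delta^{-1/2},\qquad\delta=\lambda(2-x)^2+1-4\lambda.$$

With $z=-2x/5\le3/5$, we have $\delta=1+z+5z^2/8\ge e^z$, because $(e^z-1-z)/z^2$ is increasing and is less than $5/8$ at $3/5$. Hence $\mathbb Ee^{Z_j/10}\le e^{\operatorname{tr}H/5}=1$. In particular, $\mathbb E(Z_j-10L_j)_+\le10e^{-L_j}$.

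Next, write $\log c_j=s+s^2/2$ with $s=\sqrt{8L_j/N_j}$, so that $1/c_j\ge1-s$. The variable $\|r_j(Y)\|^2$ is stochastically larger than $X_{N_j}$, and Chernoff's bound gives

$$\mathbb P(\hat p_j<10L_j)\le\exp\Big[-\frac{N_j}2\Big(\frac1{c_j}-1+\log c_j\Big)\Big]\le e^{-2L_j}.$$

It follows that

$$\mathbb E\max_j(Z_j-\hat p_j)\le\sum_j\big(10e^{-L_j}+10L_je^{-2L_j}\big)\le14\,\Sigma'.$$

Finally, $\mathbb E\langle\varepsilon,v_k\rangle=n$, so

$$\mathbb E\big[\|\varepsilon-v_k\|^2+\hat p_k\big]=\Big(1+\frac{2D_k+D_k^2/N_k+10c_kL_k}{N_k}\Big)\mathbb E\|r_k(Y)\|^2-n.$$

Taking expectations in (5.4) and applying Lemma 1 and (1.6) completes the proof. □

**6. Two lemmas on convex functions.** If $A$ is positive definite and $A_E$ is its compression to a subspace $E$, Cauchy's interlacing theorem gives

$$\operatorname{tr}(A_E^{-1})\le\operatorname{tr}(A^{-1}).\tag{6.1}$$

LEMMA 2. *Let $N\ge2$ and let $\mathbb B$ be the open ball of radius $s$ centered at $0$ in $\mathbb R^N$. Let $\psi\in C^2(\mathbb B)$ have a positive definite Hessian, and put $\xi=\|\nabla\psi\|\operatorname{tr}[(\nabla^2\psi)^{-1}]$. If $T$ is uniform on $\mathbb B$, then for $0<\lambda<1$,*

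$$\mathbb E\Big[\Big(\frac{(N-1)s}{\xi(T)}\Big)^{\lambda(N-1)}\Big]\le\frac1{1-\lambda}.$$

PROOF. The gradient of $\psi$ vanishes at one point at most. Away from that point, define

$$\theta=\frac{\nabla\psi}{\|\nabla\psi\|},\qquad F(x)=(1-\lambda)x+\lambda s\,\theta(x).$$

The map $F$ is $C^1$ and takes its values in $\mathbb B$. It is also injective. Indeed, if $F(x)=F(x')$ with $x\ne x'$, then

$$\langle\theta(x),x'-x\rangle=\frac{\lambda s}{1-\lambda}\big(1-\langle\theta(x),\theta(x')\rangle\big)\ge0.$$

By strict convexity, $\psi(x')>\psi(x)$. Exchanging $x$ and $x'$ gives a contradiction.

Let $\kappa_1,\dots,\kappa_{N-1}$ be the eigenvalues of the compression of $\nabla^2\psi/\|\nabla\psi\|$ to $\theta^\perp$. By (6.1), $\sum_i\kappa_i^{-1}\le\xi$. The derivative of $\theta$ is $(I-\theta\theta^{\mathsf T})\nabla^2\psi/\|\nabla\psi\|$, so $DF$ is block triangular in the decomposition $\mathbb R\theta\oplus\theta^\perp$. Two applications of the arithmetic–geometric mean inequality give

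$$\det DF=(1-\lambda)\prod_i(1-\lambda+\lambda s\kappa_i)\ge(1-\lambda)\prod_i(s\kappa_i)^\lambda\ge(1-\lambda)\Big(\frac{(N-1)s}\xi\Big)^{\lambda(N-1)}.$$

By the change of variables formula, $\mathbb E[\det DF(T)]\le1$. □

LEMMA 3. *Let $u$ be convex, with $\nabla u$ a $C^1$ diffeomorphism from $\mathbb R^n$ onto the open unit ball. Let $Z$ be a random vector such that $\nabla u(Z)$ is uniform on that ball. Let $S$ be a subspace of dimension $D$ and codimension $N\ge2$, with projector $\Pi$, and set*

$$W=2(N-1)\log\frac{N-1}{\|Z-\Pi Z\|\,\Delta u(Z)},\qquad Q(l)=(D+2)\,\phi^{-1}\Big(\frac l{D+2}\Big).$$

*Then, for all $L\ge0$,* $\ \mathbb E(W-Q(L))_+\le\big(\sqrt{\pi(D+2)}+2\big)e^{-L}$.

PROOF. Let $T=\nabla u(Z)$ and let $u^*$ be the Legendre transform of $u$. Then $\nabla u^*(T)=Z$ and $\nabla^2u^*(T)=(\nabla^2u(Z))^{-1}$.

Given $\Pi T=z$, the vector $T-z$ is uniform on the ball of radius $s=(1-\|z\|^2)^{1/2}$ in $S^\perp$. Consider $\psi(x)=u^*(z+x)$ on this ball. At $x=T-z$, its gradient is $Z-\Pi Z$ and its Hessian is a compression of $\nabla^2u^*(T)$. By (6.1), the function $\xi$ of Lemma 2 satisfies $\xi(T-z)\le\|Z-\Pi Z\|\,\Delta u(Z)$. That lemma therefore yields

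$$\mathbb E\big[e^{\lambda W/2}\mid\Pi T=z\big]\le\frac{s^{-\lambda(N-1)}}{1-\lambda}\le\frac{(1-\|z\|^2)^{-\lambda N/2}}{1-\lambda}.$$

The density of $\Pi T$ on $S$ is proportional to $(1-\|z\|^2)_+^{N/2}$. Using $(1-x)_+^{1-\lambda}\le(1-(1-\lambda)x)_+$ and rescaling $z$, we get

$$\mathbb E\big[(1-\|\Pi T\|^2)^{-\lambda N/2}\big]\le\frac{\int_S(1-(1-\lambda)\|z\|^2)_+^{N/2}\,dz}{\int_S(1-\|z\|^2)_+^{N/2}\,dz}=(1-\lambda)^{-D/2}.$$

This bound is trivial if $D=0$. Hence $\mathbb Ee^{\lambda W/2}\le(1-\lambda)^{-(D+2)/2}$ for $0<\lambda<1$.

Markov's inequality with $\lambda=1-(D+2)/Q(l)$ gives $\mathbb P(W>Q(l))\le e^{-l}$. So $W$ is stochastically smaller than $Q(E)$, where $E$ is a standard exponential variable. The function $Q$ is increasing and concave, and $Q(l)-Q(0)\le2\sqrt{(D+2)l}+2l$ as in (2.1). Therefore

$$\mathbb E(W-Q(L))_+\le e^{-L}\,\mathbb E[Q(L+E)-Q(L)]\le e^{-L}\,\mathbb E[Q(E)-Q(0)]\le\big(\sqrt{\pi(D+2)}+2\big)e^{-L}.\qquad\square$$

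**7. Proofs of propositions and corollaries.** We drop the index $m$ when one model is considered. We shall need two lower bounds on $q$. If $D\ge1$ and $L'=L-\log((D+1)/2)$ is positive, then

$$q\ge n(e^{2L'/n}-1)\qquad\text{and}\qquad q\ge D-1+2L'.\tag{7.1}$$

To prove them, write $X_{D+1}=X_2+X_{D-1}$ in (1.3), whose right-hand side is $2e^{-L'}$, and recall that $\mathbb E(X_2-x)_+=2e^{-x/2}$ for $x\ge0$. Discarding $X_{D-1}$ gives

$$e^{-L'}\ge(1+q/N)^{-(N-1)/2}\ge(1+q/n)^{-n/2}.$$

Applying Jensen's inequality conditionally on $X_2$ gives instead $e^{-L'}\ge e^{-(q-D+1)_+/2}$. This proves (7.1).

7.1. *Proof of Proposition 1.* (i) Since $e^{-x}\ge1-x$, we have $b-1\ge n-h$. If $h\le n/3$, then $D\le n/3$ and $n-h\ge2h\ge6$, so $m\in\mathcal M_0$. Thus $1+\mathrm{pen}_1/N\le(1-h/n)^{-2}$, and

$$\mathrm{pen}_1\le n\big[(1-h/n)^{-2}-1\big]\le2h(1-h/n)^{-2}.$$

(ii) Here $D+1=o(L)$, $N\sim n$ and $Q\sim2L$. So $b$ is of order $n$, and $m\in\mathcal M_0$ eventually. Moreover,

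$$2\log\frac n{b-1}=\frac Q{N-1}+O\Big(\frac{D+1}n\Big)=(1+o(1))\frac{2L}n.$$

The claim follows because $L/n$ is bounded.

(iii) It suffices to show that $\limsup\mathrm{pen}_1/q\le1$ along any sequence with $D\geq1$ and $L/D\to\infty$. After passing to a subsequence, either $q/n\to\infty$ or $q/n$ is bounded. In the first case, $\overline{\mathrm{pen}}\sim q$. In the second, $L'\sim L$ and (7.1) imply $L=O(n)$, and we compare (ii) with the first bound in (7.1). □

7.2. *Proof of Proposition 2.* We use a random coding argument, as in the soft covering lemma of information theory. As in Verzelen (2012), the aim is to make a signal resemble pure noise with a larger variance.

Define $\tau$ by $\frac n2\log(1+\tau^2)=L-L^{2/3}$. Then $\tau^2\sim e^{2L/n}-1$ is bounded, and $n\tau^2$ is of order $L$. Let $M=\lceil e^L\rceil$. Draw independently $\theta_1,\dots,\theta_M\sim\mathcal N(0,\tau^2I)$, an index $J$ uniform on $\{1,\dots,M\}$, and $\zeta\sim\mathcal N(0,I)$. Set $Y=\theta_J+\zeta$. Given the $\theta_j$'s, the density of $Y$ with respect to $\mathcal N(0,(1+\tau^2)I)$ is

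$$\Lambda(y)=\frac1M\sum_je^{i(\theta_j,y)},\qquad i(\theta,y)=\frac n2\log(1+\tau^2)+\frac{\|y\|^2}{2(1+\tau^2)}-\frac{\|y-\theta\|^2}2.$$

The variable $i(\theta_J,Y)$ has mean $L-L^{2/3}$ and variance $n\tau^2/(1+\tau^2)\le2L$. So the term $j=J$ of $\Lambda(Y)$ is at most one with probability tending to one. The other terms have total expectation at most one, since the corresponding $\theta_j$ are independent of $Y$ and $\mathbb Ee^{i(\theta_j,y)}=1$ for each $y$.

Let $s=(L/\max\{r,1\})^{1/2}$, which tends to infinity. By Markov's inequality and the law of large numbers, there is a sequence $\delta\to0$ such that the event

$$G=\big\{\Lambda(Y)\le s,\ \ \|\theta_J\|^2\ge(1-\delta)n\tau^2,\ \ \|Y\|^2\ge(1-\delta)n(1+\tau^2)\big\}$$

has probability at least $1-\delta$. Fix nonzero values of the $\theta_j$'s for which this remains true conditionally, and take $S_j=\mathbb R\theta_j$.

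The assumption at $\mu=0$, used with $\sigma^2=1+\tau^2$, gives

$$\mathbb E\big[\|\hat\mu(Y)\|^2\mathbf 1_G\big]\le sr(1+\tau^2)=o(n\tau^2).$$

By the triangle inequality in $\mathbb L^2$ on $G$,

$$\mathbb E\|\hat\mu-\theta_J\|^2\ge(1-o(1))\,n\tau^2,\qquad\mathbb E\|\hat\mu-Y\|^2\ge(1-o(1))\,n(1+\tau^2).$$

The first expectation is at most $B$, as one sees by taking $\mu=\theta_J$ and $\sigma=1$. For the second, let $0<\sigma<1$ and write $\zeta=\sqrt{1-\sigma^2}\,\zeta'+\sigma\varepsilon$, with $\zeta'$ and $\varepsilon$ independent standard Gaussian vectors. Apply the assumed risk bound conditionally on $(J,\zeta')$, with $\mu=\theta_J+\sqrt{1-\sigma^2}\,\zeta'$ and $m=J$. This gives

$$\big(\mathbb E\|\hat\mu-Y\|^2\big)^{1/2}\le(An+B\sigma^2)^{1/2}+\sigma\sqrt n.$$

Letting $\sigma\to0$, we obtain $\mathbb E\|\hat\mu-Y\|^2\le An$. Both lower bounds follow. □

7.3. *Proof of Corollary 1.* The risk bound follows from the convexity of the loss and the concavity of $\mathcal B$. Up to terms $o(D+L)$, Section 7.1 and (2.1) give $\mathrm{pen}_1\le3D+2\sqrt{DL}+2L\le4D+3L$, while $\mathrm{pen}_0\le2D+10L$. Hence $\mathrm{pen}_t/N\to0$ and

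$$\mathrm{pen}_t-D\le(1+2t)D+(10-7t)L+o(D+L).$$

On the other hand, the second bound in (7.1) gives

$$\frac K{K-1}(Kq-D)\ge KD+\frac{2K^2}{K-1}L-o(D+L).$$

Clearly $1+2t\le K$. If $K\ge3$, then $10-7t=3<2K^2/(K-1)$. If $x=K-1\le2$, then

$$\frac{2K^2}{K-1}-(10-7t)=\frac{11x}2+\frac2x-6\ge2\sqrt{11}-6>0.\qquad\square$$

7.4. *Proof of Corollary 2.* We have $\Sigma'\le\sum_{j\ge1}j^{-2}$. The support of any $k$-sparse $\beta$ lies in a set $m$ with $|m|=k$. For this set, $D_m\le k$ and $L_m\sim k\log(p/k)$. By (2.1), $h_m\sim k\log(p/k)=o(n)$, uniformly in $X$. The result follows from (2.2) and (2.3). □

7.5. *Proof of Corollary 3.* Append $j$ simulated independent $\mathcal N(0,\sigma^2)$ coordinates to $Y$, and apply Theorem 1 in $\mathbb R^{n+j}$ to the models $S_m\times\{0\}$. Keep the first $n$ coordinates of the result and take their conditional expectation given $Y$. Neither operation increases the risk. By (2.3), the resulting estimators $\hat\mu^{(j)}$ satisfy, for all $m$ and $\mu$,

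$$\limsup_{j\to\infty}\mathbb E\|\mu-\hat\mu^{(j)}\|^2\le\|\mu-\mu_m\|^2+(D_m+4+Q_m)\sigma^2+20\Sigma'\sigma^2.$$

In particular, the sequence is bounded in $\mathbb L^2(f_{0,\sigma})$. By weak compactness and Mazur's lemma, suitable convex combinations of its tails converge Lebesgue almost everywhere to some $\hat\mu$. By convexity and Fatou's lemma, $\hat\mu$ satisfies the same bound for every $\mu$. We conclude with (2.1). □
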